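\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,body={16.3cm,22.8cm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\egp}{\mathsf{egp}}
\newcommand{\egc}{\mathsf{egc}^a}
\DeclareMathOperator{\cone}{cone}

\title[A matrix coproduct and cointeraction]
{A matrix coproduct for polyhedra and the cointeraction of extended generalized permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
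\keywords{Extended generalized permutahedra, Submodular functions, Tangent cones, Bimonoids, Cointeraction}
\subjclass[2020]{16T15, 16T30, 52B05}

\begin{document}

\begin{abstract}
G.~Fl{\o}ystad and D.~Manchon recently proved that the Hopf monoid of extended generalized permutahedra cointeracts, in the sense of measuring, with its sub-bimonoid of affine cones. The coaction pairs the faces of a polyhedron with their tangent cones.

We give a short proof of this theorem. When polyhedra are labelled by the inequalities that are kept and those that are made equalities, the coaction takes the form of a matrix coproduct. Coassociativity and the cointeraction are both read off from this one formula. The proof uses no normal fans, braid cones or preorders.
\end{abstract}

\maketitle

\section{Introduction}

An extended generalized permutahedron (EGP) is a polyhedron cut out by the values of a submodular function, some of which may be infinite. Graphs, matroids and preorders all give rise to such polyhedra.

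M.~Aguiar and F.~Ardila \cite{AA} made EGPs into a Hopf monoid. Its product $\mu$ is the cartesian product. Its coproduct $\Delta$ takes the face on which a sum of coordinates $\sum_{i\in S}x_i$ is largest, and splits this face into two factors.

Since \cite{CEM}, a second coproduct cointeracting with the first has been found for many combinatorial Hopf algebras. For EGPs, G.~Fl{\o}ystad and D.~Manchon \cite{FM} consider the map
\begin{equation}\label{eq:delta}
\delta(P)=\sum_{F\text{ face of }P}F\te\cone_F(P),
\end{equation}
where $\cone_F(P)$ is the tangent cone. It makes EGPs a comodule over those EGPs that are affine cones. Their main result \cite[Theorem 8.1]{FM} is that $\delta$ is compatible with $\mu$ and $\Delta$, in a sense they call \emph{measuring}. An earlier version, for submodular functions, is in \cite{FM0}.

The last step of their proof is brief, but it draws on three pieces of preparation:
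\begin{itemize}
\item For coassociativity, a description of the faces of a tangent cone and of the tangent cones at these faces \cite[Corollary 4.5]{FM}.
\item For the measuring, a case analysis of the directions that are bounded on a tangent cone \cite[Corollary 4.6]{FM}.
\item The submodular functions of faces and tangent cones \cite[Theorems 7.12 and 7.15]{FM}, which show that $\delta$ stays within EGPs. These are obtained through normal fans, braid cones and preorders.
\end{itemize}

We replace the first two by a single formula. Fix inequalities defining $P$. Let $P^K_J$ be the polyhedron obtained by keeping only the inequalities in $K$, and turning those in $J$ into equalities. Then
\begin{equation}\label{eq:intro-matrix}
\delta(P^K_J)=\sum_M P^K_M\te P^M_J .
\end{equation}
Here $M$ runs through the active sets of the points of $P$, and $K$ is one of these or the set of all inequalities. This is the coproduct of a matrix coalgebra, so it is coassociative. It also explains the cointeraction. A component of $\mu\Delta$ changes only the \emph{lower} index, and in \eqref{eq:intro-matrix} the lower index passes to the second tensor factor. So it does not matter whether we apply $\mu\Delta$ before $\delta$, or to the second factor afterwards. Cancelling $\mu$ gives the measuring identity. The third piece is replaced by two lemmas of a few lines each.

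\medskip
Section \ref{sec:polyh} proves \eqref{eq:intro-matrix} for arbitrary polyhedra. Section \ref{sec:egp} recalls the Hopf monoid of EGPs and proves the two lemmas. Section \ref{sec:cointer} deduces the theorem. Appendix \ref{app:fact} reproves the classical facts behind the definition of $\mu$ and $\Delta$, which \cite{FM} quotes from \cite{AA}. Appendix \ref{app:faces}, which the proof does not use, recovers Theorems 7.12 and 7.15 of \cite{FM}.

\medskip
\noindent\textbf{Note.}
Several ingredients have earlier sources. Pairs of index sets already label faces in the proof of \cite[Corollary 4.5]{FM}. Our identity \eqref{eq:commute} is a summed form of the case of \cite[Corollary 4.6]{FM} that is used there, reached here by another route. Formula \eqref{eq:intro-matrix} has the shape of an incidence coproduct in the sense of S.~Joni and G.-C.~Rota \cite{JR}. Convolution over intervals of faces occurs in P.~McMullen's angle-sum relations \cite{McM}, and related coproducts on cones occur in \cite{Go, GPZ}. The argument with tight sets in Lemma \ref{lem:cone} goes back to J.~Edmonds \cite{Ed}, and S.~Fujishige \cite[Section 3.3]{Fu} describes faces by their lattices of tight sets. Our contribution is to derive the cointeraction theorem from \eqref{eq:intro-matrix}.

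\section{Polyhedra}\label{sec:polyh}

We compute $\delta$ from a system of inequalities and deduce its formal properties.

As in \cite{FM}, maps take values in finite formal sums with coefficients in $\NN$, and are extended additively. We write $P\te Q$ for the pair $(P,Q)$. In such sums polyhedra and faces are non-empty, and the empty set is read as $0$.

\subsection{Active sets}
Let $H$ be an affine subspace of a finite-dimensional real vector space. Let $(f_a)_{a\in E}$ be a finite family of affine functions on $H$, and put
\[ P=\{x\in H \mid f_a(x)\ge 0\text{ for all }a\in E\}. \]
The \emph{active set} of a point $x\in P$ is $\{a\in E\mid f_a(x)=0\}$. The sets that arise in this way are the \emph{active sets of $P$}.

\begin{definition}
For $J\sus K\sus E$ let
\[ P^K_J=\{x\in H\mid f_a(x)\ge 0\text{ for }a\in K,\quad f_a(x)=0\text{ for }a\in J\}. \]
For any set $J$ not contained in $K$ let $P^K_J=0$. We abbreviate $P_J=P^E_J$ and $P^K=P^K_\emptyset$.
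\end{definition}

The faces of $P$ are the non-empty sets $P_J$, see \cite[Section 8.3]{Sch}. Each face $F$ equals $P_M$ for exactly one active set $M$. This $M$ consists of all $a$ such that $f_a$ vanishes on $F$, and it is the active set of any point $x$ in the relative interior of $F$. For such an $x$, the \emph{tangent cone} at $F$ is
\[ \cone_F(P)=\{y\in H\mid x+\lambda(y-x)\in P\text{ for all small }\lambda>0\}. \]
It is an \emph{affine cone}, that is, a translate of a polyhedral cone.

\subsection{The matrix coproduct}

\begin{proposition}\label{pro:matrix}
Let $K$ be either $E$ or an active set of $P$. Then for every $J$,
\begin{equation}\label{eq:matrix}
\delta(P^K_J)=\sum_M P^K_M\te P^M_J,
\end{equation}
where $M$ runs through the active sets of $P$. In particular $\delta(P)=\sum_M P_M\te P^M$.
\end{proposition}

\begin{proof}
Let $x\in P$ have active set $N$, let $y\in H$, and put $x_\lambda=x+\lambda(y-x)$. For all small $\lambda>0$,
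\begin{equation}\label{eq:segment}
f_a(x_\lambda)=\lambda f_a(y)\quad\text{if }a\in N,\qquad f_a(x_\lambda)>0\quad\text{if }a\notin N.
\end{equation}
So the tangent cone at $P_N$ is $P^N$. This proves the last statement.

If $J\not\sus K$, both sides of \eqref{eq:matrix} vanish. Otherwise $P^K_J$ is defined by the inequalities in $K$, inside the affine space where the equalities in $J$ hold. The last statement, applied to this new system, gives \eqref{eq:matrix} with $M$ running through the active sets of the new system.

These are exactly the active sets $M$ of $P$ with $J\sus M\sus K$. Indeed, a point of $P$ with such an active set lies in $P^K_J$ and has the same active set there. Conversely, let $y\in P^K_J$ have active set $M$ in the new system, so that $J\sus M\sus K$. If $K=E$, then $y$ is a point of $P$ with active set $M$. If $K$ is the active set of $x\in P$, then $x_\lambda$ is such a point, by \eqref{eq:segment} with $N=K$. The other active sets of $P$ contribute $0$ to \eqref{eq:matrix}.
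\end{proof}

Let $\varepsilon(P)$ be $1$ if $P$ is an affine space, and $0$ otherwise.

\begin{corollary}\label{cor:formal}
The map $\delta$ has the following properties.
\begin{itemize}
\item[a.] $(\delta\te1)\delta=(1\te\delta)\delta$.
\item[b.] $(1\te\varepsilon)\delta=1$, and on affine cones also $(\varepsilon\te1)\delta=1$.
\item[c.] $\delta(P\times Q)=\delta(P)\times\delta(Q)$, the product being taken in each tensor factor.
\end{itemize}
\end{corollary}

\begin{proof}
a. By \eqref{eq:matrix}, both sides send $P$ to $\sum_{M,N}P_N\te P^N_M\te P^M$.

b. The tangent cone at the face $P$ is the affine hull of $P$. If $P_M\ne P$, then $P^M$ has the proper face $P^M_M$, so it is not an affine space. An affine cone has just one face that is an affine space, its minimal face, and it equals its tangent cone there.

c. Define $P\times Q$ by the disjoint union of systems for $P$ and $Q$. Its active sets are the sets $M\sqcup N$ with $M$ active for $P$ and $N$ active for $Q$. The corresponding term is $(P_M\times Q_N)\te(P^M\times Q^N)$.
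\end{proof}

\section{Extended generalized permutahedra}\label{sec:egp}

We recall the product and coproduct of \cite{AA}. We then check that tangent cones and faces of EGPs are again EGPs.

\subsection{The Hopf monoid}
Let $I$ be a finite set. A \emph{submodular function} on $I$ is a map $z$ from the subsets of $I$ to $\RR\cup\{\infty\}$ such that $z(\emptyset)=0$, $z(I)<\infty$, and
\[ z(A\cup B)+z(A\cap B)\le z(A)+z(B)\qquad\text{for all }A,B\sus I. \]
For $x\in\RR I$ write $x_A=\sum_{i\in A}x_i$. The EGPs in $\RR I$ are the polyhedra
\[ \Pi(z)=\{x\in\RR I\mid x_I=z(I),\quad x_A\le z(A)\text{ for all }A\sus I\} \]
with $z$ submodular. This is the class that can also be defined by normal fans \cite[Theorem 3.1.6]{AA}; the two descriptions are used interchangeably in \cite{FM}.

Let $I=S\sqcup T$. If $z(S)<\infty$, we have submodular functions $z_{|S}(A)=z(A)$ on $S$ and $z_{/S}(A)=z(S\cup A)-z(S)$ on $T$. If $u$ and $v$ are submodular on $S$ and $T$, then $(u\cdot v)(A)=u(A\cap S)+v(A\cap T)$ is submodular on $I$. The following is classical \cite{AA, Fu}, and is proved again in Appendix \ref{app:fact}.

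\begin{fact}\label{fact}
With the notation above:
\begin{itemize}
\item[a.] $\Pi(z)$ is non-empty, and $z(S)=\sup\{x_S\mid x\in\Pi(z)\}$. So $\Pi(z)$ determines $z$.
\item[b.] If $z(S)<\infty$, then $\{x\in\Pi(z)\mid x_S=z(S)\}=\Pi(z_{|S})\times\Pi(z_{/S})$.
\item[c.] $\Pi(u\cdot v)=\Pi(u)\times\Pi(v)$.
\end{itemize}
\end{fact}

Let $\egp$ be the species of EGPs. Its product and coproduct have the components
\[ \mu_{S,T}(\Pi_1\te\Pi_2)=\Pi_1\times\Pi_2,\qquad
\Delta_{S,T}\,\Pi(z)=\begin{cases}\Pi(z_{|S})\te\Pi(z_{/S}),& z(S)<\infty,\\ 0,& z(S)=\infty.\end{cases} \]
The unit is the point $o=\RR\emptyset$. The counit is $1$ on $o$, and vanishes when $I\neq\emptyset$. Put $\partial_S=\mu_{S,T}\Delta_{S,T}$. By Fact \ref{fact}b,
\begin{equation}\label{eq:partial}
\partial_S\,\Pi(z)=\{x\in\Pi(z)\mid x_S=z(S)\},
\end{equation}
both sides being $0$ when $z(S)=\infty$.

Let $\egc$ be the subspecies of EGPs that are affine cones. It is a sub-bimonoid, since products, faces and coordinate projections of affine cones are affine cones.

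\subsection{Tangent cones and faces}
We apply Section \ref{sec:polyh} to $\Pi=\Pi(z)$, with
\[ H=\{x\mid x_I=z(I)\},\qquad E=\{A\sus I\mid z(A)<\infty\},\qquad f_A(x)=z(A)-x_A. \]
An active set is now a family of subsets of $I$, containing $\emptyset$ and $I$. For $K\sus E$, let $z^K$ be the function that equals $z$ on $K$ and $\infty$ elsewhere.

\begin{lemma}\label{lem:cone}
Let $K$ be either $E$ or an active set of $\Pi$. Then $z^K$ is submodular, and $\Pi^K$ is the EGP $\Pi(z^K)$. For every $S\sus I$,
\begin{equation}\label{eq:lower}
\partial_S\,\Pi^K=\Pi^K_{\{S\}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $z^E=z$. If $K$ is the active set of $x$ and $A,B\in K$, then
\[ x_{A\cup B}+x_{A\cap B}\le z(A\cup B)+z(A\cap B)\le z(A)+z(B)=x_A+x_B. \]
The two ends are equal, so $A\cup B$ and $A\cap B$ lie in $K$. Hence $z^K$ is submodular. Now $\Pi^K=\Pi(z^K)$ by definition, and \eqref{eq:lower} is \eqref{eq:partial} for $z^K$.
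\end{proof}

\begin{lemma}\label{lem:face}
Every face of $\Pi$ is an EGP.
\end{lemma}

\begin{proof}
Let $M$ be an active set and $A\in M$. If $\Pi'$ is an EGP with $\Pi_M\sus\Pi'\sus\Pi$, the maximum of $x_A$ on $\Pi'$ is $z(A)$. By Fact \ref{fact}, the set $\{x\in\Pi'\mid x_A=z(A)\}$ is again such an EGP. Starting from $\Pi$ and doing this for each $A\in M$, we arrive at $\Pi_M$.
\end{proof}

\section{The cointeraction}\label{sec:cointer}

We write out the measuring conditions of \cite[Appendix C]{FM} in components, and verify them.

Let $\sigma$ exchange the two middle factors of a fourfold tensor product. A morphism of species with components $\delta:\egp(I)\to\egp(I)\te\egc(I)$ is a \emph{measuring} of the bimonoids $\egp$ and $\egc$ by the monoid $\egp$ if, for all $I=S\sqcup T$,
\begin{align}
\delta\,\mu_{S,T}&=(\mu_{S,T}\te\mu_{S,T})\,\sigma\,(\delta\te\delta),\label{eq:M1}\\
(1\te\Delta_{S,T})\,\delta&=(\mu_{S,T}\te1\te1)\,\sigma\,(\delta\te\delta)\,\Delta_{S,T},\label{eq:M2}
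\end{align}
and if $\delta$ respects the unit and the counit. These last two conditions concern only $I=\emptyset$, where both say that $\delta(o)=o\te o$.

\begin{theorem}[Fl{\o}ystad and Manchon]\label{thm:main}
The map $\delta$ of \eqref{eq:delta} makes $\egc$ a comonoid for the Hadamard product, and $\egp$ a right comodule over it. This comodule map is a measuring of the bimonoids $(\egp,\mu,\Delta)$ and $(\egc,\mu,\Delta)$ by the monoid $(\egp,\mu)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:cone} and \ref{lem:face}, $\delta$ maps $\egp(I)$ to $\egp(I)\te\egc(I)$, and $\egc(I)$ to $\egc(I)\te\egc(I)$. From its definition, it commutes with relabelling and satisfies $\delta(o)=o\te o$. Corollary \ref{cor:formal} gives the comonoid and comodule axioms, and also \eqref{eq:M1}.

It remains to prove \eqref{eq:M2}. For an EGP $\Pi$, formulas \eqref{eq:lower} and \eqref{eq:matrix} give
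\begin{equation}\label{eq:commute}
\delta\,\partial_S\Pi=\delta(\Pi_{\{S\}})=\sum_M\Pi_M\te\Pi^M_{\{S\}}=\sum_M\Pi_M\te\partial_S\Pi^M=(1\te\partial_S)\,\delta\,\Pi.
\end{equation}
Apply $1\te\mu_{S,T}$ to the two sides of \eqref{eq:M2}. The left side becomes $(1\te\partial_S)\delta$. By \eqref{eq:M1} the right side becomes $\delta\,\partial_S$. These agree by \eqref{eq:commute}. Finally $1\te\mu_{S,T}$ is injective on formal sums, because a product of non-empty sets determines its factors.
\end{proof}

\begin{example}
Let $I=\{1,2\}$, and let $\Pi$ be the segment from $p=(2,1)$ to $q=(1,2)$ on the line $H$. The tangent cones at $p$ and $q$ are the half-lines $R_p=\{x_1\le2\}$ and $R_q=\{x_2\le2\}$ in $H$, so
\[ \delta\,\Pi=\Pi\te H+p\te R_p+q\te R_q. \]
Take $S=\{1\}$. Of the three cones, only $R_p$ keeps the inequality indexed by $S$. Thus $\partial_S$ sends $H$ and $R_q$ to $0$, and $R_p$ to $p$. Since $\partial_S\Pi=p$, both ends of \eqref{eq:commute} equal $p\te p$.
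\end{example}

\appendix

\section{The classical facts}\label{app:fact}

For completeness we include the standard arguments for Fact \ref{fact}; compare \cite[Section 3]{Fu}.

\begin{proof}[Proof of Fact \ref{fact}]
b. The product $\Pi(z_{|S})\times\Pi(z_{/S})$ is defined by $x_S=z(S)$, $x_I=z(I)$, and the inequalities $x_A\le z(A)$ with $A\sus S$ or $A\supseteq S$. These imply the inequality for any $A$:
\[ x_A=x_{A\cap S}+x_{A\cup S}-x_S\le z(A\cap S)+z(A\cup S)-z(S)\le z(A). \]

c. For $z=u\cdot v$ we have $z(S)+z(T)=z(I)$, which forces $x_S=z(S)$ on $\Pi(z)$. Now apply part b.

a. If $z$ is finite only on $\emptyset$ and $I$, then $\Pi(z)$ is the affine space $x_I=z(I)$. Otherwise $\Pi(z)$ is non-empty by part b and induction on $|I|$. Part b then shows that each finite value $z(S)$ is attained.

Suppose $z(S)=\infty$. The sets on which $z$ is finite are closed under union and intersection. Let $D_i$ be the smallest of them containing $i$. Since $S\neq\bigcup_{i\in S}D_i$, there are $i\in S$ and $j\in D_i\setminus S$. Given $x\in\Pi(z)$, raise $x_i$ and lower $x_j$ by the same $\lambda>0$. This preserves $x_I$ and increases no $x_A$ with $z(A)<\infty$, while $x_S$ grows by $\lambda$. So $x_S$ is unbounded on $\Pi(z)$.
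\end{proof}

\section{Submodular functions of faces and tangent cones}\label{app:faces}

Here we translate the terms of $\delta$ into the language of preorders used in \cite{FM}.

Let $M$ be an active set of $\Pi=\Pi(z)$. Define a preorder $R$ on $I$ by $i\le_R j$ if every member of $M$ containing $j$ also contains $i$. As $M$ is closed under union and intersection, it is the family of down-sets of $R$. By Farkas' lemma, the normal cone of the face $\Pi_M$ is generated by the linear forms $x_A$ with $A\in M$, together with $-x_I$. Writing a function in terms of its upper level sets, we see that this is the cone of order-reversing maps $(I,\le_R)\to\RR$. So $R$ is the preorder attached to the face in \cite{FM}.

By Lemma \ref{lem:cone} and its proof, the tangent cone has the submodular function $z^M$, which is modular on $M$. This is \cite[Theorem 7.15]{FM}. The next statement is \cite[Theorem 7.12]{FM}; the use of a maximal chain follows \cite[Section 3]{Fu}.

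\begin{proposition}
Let $\emptyset=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_r=I$ be a maximal chain in $M$. The blocks $C_k=A_k\setminus A_{k-1}$ are the equivalence classes of the preorder $R$, and the face $\Pi_M$ has the submodular function
\[ \prod_{k=1}^r\,(z_{|A_k})_{/A_{k-1}}. \]
The factor on a given block does not depend on the chain.
\end{proposition}

\begin{proof}
For $A\in M$, the set $A_{k-1}\cup(A\cap A_k)$ lies in $M$, so it equals $A_{k-1}$ or $A_k$. Hence each member of $M$ is a union of blocks. As the chain separates distinct blocks, the first claim follows.

Let $x$ have active set $M$, and let $y\in\Pi$ satisfy $y_{A_k}=z(A_k)$ for all $k$. Then $x$ and $y$ have the same sum on each block, so $y_A=x_A=z(A)$ for all $A\in M$. Thus the equalities of the chain already cut out $\Pi_M$ from $\Pi$. Imposing them for $A_{r-1},\dots,A_1$ in turn, Fact \ref{fact}b gives
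\[ \Pi_M=\prod_{k=1}^r\Pi\big((z_{|A_k})_{/A_{k-1}}\big), \]
and Fact \ref{fact}c gives the stated function. The factor on a block $C$ is the projection of $\Pi_M$ to $\RR C$. By Fact \ref{fact}a, its function is therefore independent of the chain.
\end{proof}

\end{document}
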